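\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cls}[1]{\mathsf{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Canonical filtrations of Euclidean lattices\\ and statistical zero knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the canonical (Harder--Narasimhan) filtration of a Euclidean lattice can be computed exactly, in deterministic polynomial time, with an oracle for a problem that has statistical zero knowledge proofs. Hence semistability of lattices lies in $\cls{AM}\cap\cls{coNP}$. Unlike the shortest vector problem, it is not $\cls{NP}$-hard unless the polynomial hierarchy collapses. The decomposition of a lattice into orthogonally indecomposable summands can be computed with the same oracle. The main tool is a formula expressing the least covolume of a sublattice as the Shannon entropy of a random linear combination of lattice vectors.
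\end{abstract}

\section{Introduction}

Let $L$ be a Euclidean lattice of rank $n$. For a sublattice $M$, let $d(M)$ be the logarithm of the covolume of $M$ in its span. The lattice $L$ is called semistable if $d(M)\geq\frac{\rk M}{n}d(L)$ for all $M$. Stuhler \cite{Stu76} and Grayson \cite{Gra84} showed that the vertices of the lower convex hull of the points $(\rk M,d(M))$ come from a unique chain of sublattices, whose successive quotients are semistable. This chain is the canonical filtration of $L$. It is central to the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS24} and to the work of Reis and Rothvoss on integer programming \cite{RR23}. It is therefore natural to ask how hard it is to compute, and in particular whether testing semistability is $\cls{NP}$-hard.

Minimizing $d(M)$ over the sublattices of a \emph{prescribed} rank is $\cls{NP}$-hard. Indeed, in rank one this is the shortest vector problem, whose hardness was proved by Ajtai \cite{Ajt98} for randomized reductions and by Wan \cite{Wan26} for deterministic ones. Dadush and Micciancio \cite{DM13} gave an algorithm for prescribed rank $k$ with running time $k^{O(kn)}$. Dadush \cite{Dad19} approximated the least normalized covolume $\min_{M\neq0}e^{d(M)/\rk M}$ within a factor $O(\log n)$ in time $2^{O(n)}$.

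In the other direction, Goldreich and Goldwasser \cite{GG00} used interactive proofs to show that certain lattice approximation problems are unlikely to be $\cls{NP}$-hard. Chung, Dadush, Liu and Peikert \cite{CDLP13} proved that approximating the smoothing parameter within a factor $2+o(1)$ lies in the class $\cls{SZK}$ of problems with statistical zero knowledge proofs. By \cite{RS24}, the smoothing parameter of the dual lattice determines the least normalized covolume up to a factor $O(\log n)$. The lattice $\Z^n$ shows that this comparison must lose an unbounded factor. To our knowledge, the question of $\cls{NP}$-hardness was open for every constant factor and for the exact problem. The following theorem answers it.

\begin{Theorem}\label{thm:main}
The canonical filtration of a lattice given by a rational Gram matrix can be computed in deterministic polynomial time with an oracle for \textsc{Entropy Approximation}, a promise problem in $\cls{SZK}$.

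Consequently, semistability lies in $\cls{AM}\cap\cls{coNP}$. Neither testing semistability nor computing the canonical filtration is $\cls{NP}$-hard, even under randomized Turing reductions, unless the polynomial hierarchy collapses.
\end{Theorem}

One should not expect to remove the oracle. By Minkowski's theorem, the least normalized covolume approximates the length of a shortest vector within a factor $\sqrt n$, and no polynomial time algorithm is known for that task. We do not know whether semistability lies in $\cls{NP}$.

The same oracle also splits a lattice into its indecomposable orthogonal summands (Theorem~\ref{thm:decomposition}). The closest earlier result on an exact lattice problem that we know is the theorem of Haviv and Regev \cite{HR14} that lattice isomorphism lies in $\cls{SZK}$.

Let us outline the argument. The basic quantity is
\[
\Phi(L)=\min_{M}d(M),
\]
where $M$ runs through the sublattices of all ranks, with $d(0)=0$. The values of $\Phi$ on the rescalings of $L$ determine the convex hull described above. We show that $\Phi(L)$ is, up to explicit terms, the entropy of a distribution which is easy to sample.

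\begin{Theorem}\label{thm:entropy-intro}
Let $X_1,\dots,X_m\in L$ be independent discrete Gaussians of width $s$. Let $a_1,\dots,a_m$ be uniformly random residues modulo a power of two $q$ close to $(\sqrt e\,s)^m$. Then
\[
\frac1m H\Big(\sum_{j=1}^m a_jX_j \bmod qL\ \Big|\ a_1,\dots,a_m\Big)=n\log(\sqrt e\,s)-d(L)+\Phi(L)+O(\varepsilon)
\]
for suitable $s$ and $m$, where $\log s$ and $m$ are polynomial in $1/\varepsilon$ and the length of the description of $L$.
\end{Theorem}

The precise statement is Theorem~\ref{thm:entropy}. Every sublattice imposes an upper bound on the entropy, and the point is that the best of these bounds is attained. The proof is a collision estimate for the subset sum hash function, in the manner of \cite{ILL89,IN96}. Collisions are sorted by the sublattice spanned by the differences. A similar sorting by rank occurs in Rogers' mean value formula \cite{Rog55} and in the analysis of linear codes for multiple access channels \cite{LFPNG18}.

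Theorem~\ref{thm:entropy-intro} gives only the number $\Phi(L)$, and only to inverse polynomial accuracy, whereas covolumes of different sublattices can be exponentially close. To obtain an exact algorithm, we show that the orthogonal projections onto sublattices of nearly minimal covolume almost commute. These sublattices therefore lie in a distributive family, which we can compute from approximate values of $\Phi$. On that family, minimizing $d$ is an ordinary submodular minimization problem.

Section~\ref{sec:prelim} collects the facts we need on lattices, Gaussians and complexity. The entropy formula is proved in Section~\ref{sec:entropy}. In Section~\ref{sec:near} we study and compute the sublattices of nearly minimal covolume, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}. Section~\ref{sec:decomposition} treats orthogonal decompositions.

\section{Preliminaries}\label{sec:prelim}

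Logarithms are natural. For real matrices we write $\langle A,B\rangle=\tr(A^tB)$ and $\|A\|=\langle A,A\rangle^{1/2}$. Accuracy parameters passed to an algorithm are reciprocals of integers.

\subsection{Lattices and semistability}

Let $L\subset\R^n$ be a lattice of rank $n$, with dual $L^*$. From now on, a \emph{sublattice} is always primitive, that is, equal to the intersection of $L$ with its span. This is harmless, since passing to the primitive closure does not increase $d$. For sublattices $M$ and $N$, put $M\wedge N=M\cap N$, and let $M\vee N$ be the primitive closure of $M+N$. Then
\[
\rk(M\wedge N)+\rk(M\vee N)=\rk M+\rk N .
\]
We write $P_M$ for the orthogonal projection onto the span of $M$, and $P_M^\perp=1-P_M$. The quotient $L/M$ is identified with the lattice $P_M^\perp L$. Its dual is a subgroup of $L^*$, and $d(L/M)=d(L)-d(M)$.

The \emph{slope} of a nonzero lattice is $d(L)/\rk L$. By \cite{Stu76,Gra84}, the canonical filtration is the unique chain $0=F_0\subsetneq\dots\subsetneq F_l=L$ whose quotients $F_j/F_{j-1}$ are semistable with strictly increasing slopes. If $M$ and $L/M$ are semistable of the same slope, then $L$ is semistable. Finally, we call
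\[
e(M)=d(M)-\Phi(L)\geq0
\]
the \emph{excess} of $M$.

We use two properties of an LLL-reduced basis $v_1,\dots,v_n$, which can be computed in polynomial time \cite{LLL82}. Its Gram--Schmidt vectors have length at least $2^{-n}|v_1|$. If the lattice contains $r$ independent vectors of length at most $\lambda$, then $|v_i|\leq2^n\lambda$ for all $i\leq r$.

\subsection{Discrete Gaussians}

For a discrete set $A$, put $\rho_s(A)=\sum_{x\in A}e^{-\pi|x|^2/s^2}$. The discrete Gaussian $D_{L,s}$ gives the point $x\in L$ the probability $\rho_s(\{x\})/\rho_s(L)$. The following consequences of Poisson summation are standard, see \cite{Ban93}:
\begin{align}
\rho_s(L)&=s^ne^{-d(L)}\rho_{1/s}(L^*)\geq s^ne^{-d(L)},\label{eq:poisson}\\
\rho_s(M+x)&\leq e^{-\pi|P_M^\perp x|^2/s^2}\rho_s(M)&&(x\in\R^n),\label{eq:shift}\\
\E\langle X,u\rangle^2&\leq s^2/(2\pi)&&(X\sim D_{L,s},\ |u|=1).\label{eq:variance}
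\end{align}
Suppose that a basis of $M$ has Gram--Schmidt lengths $\beta_1,\dots,\beta_r$. Repeated use of \eqref{eq:shift} and comparison with an integral give
\begin{equation}\label{eq:gs}
\rho_s(M)\leq\prod_{i=1}^r\rho_s(\beta_i\Z)\leq\prod_{i=1}^r(1+s/\beta_i).
\end{equation}
Given a rational basis of $L$ with Gram--Schmidt lengths at most $\beta$, and given $s\geq\beta\sqrt{\log(2n+4)/\pi}$, one can sample from $D_{L,s}$ up to total variation distance $\delta$ in time polynomial in the input length and $1/\delta$, see \cite{GPV08} and \cite[Lemma~2.3]{BLPRS13}.

\subsection{Entropy approximation and submodular functions}

An instance of \textsc{Entropy Approximation} consists of a Boolean circuit and an integer $k$. Consider the Shannon entropy of the output of the circuit on a uniformly random input. The answer is yes if this entropy is at least $k+1$ bits, and no if it is at most $k-1$ bits. An oracle may answer arbitrarily in the remaining cases. By trying all $k$, one determines the entropy of a circuit within two bits.

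\begin{Theorem}[\cite{GSV99,MX10,BHZ87}]\label{thm:szk}
The problem \textsc{Entropy Approximation} lies in $\cls{SZK}$. Every language decided in bounded error probabilistic polynomial time with an oracle for a promise problem in $\cls{SZK}$ lies in $\cls{AM}\cap\cls{coAM}$. If $\cls{NP}\subset\cls{coAM}$, then the polynomial hierarchy collapses.
\end{Theorem}

We say that something can be computed \emph{efficiently} if a deterministic algorithm with this oracle computes it in time polynomial in the input length and the reciprocals of the accuracy parameters.

\begin{Theorem}[\cite{GLS81,Sch00}]\label{thm:sfm}
Let $\mathcal S$ be a family of subsets of $\{1,\dots,k\}$ which is closed under union and intersection. Suppose that we know its smallest member, its largest member, and for each $j$ in the largest member the smallest member containing $j$. Let $f:\mathcal S\to\Q$ be a function which we can evaluate and which satisfies
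\[
f(S\cap T)+f(S\cup T)\leq f(S)+f(T).
\]
Then a minimizer of $f$ can be found in time polynomial in $k$ and the bit length of the values of $f$.
\end{Theorem}

\section{The entropy of random linear combinations}\label{sec:entropy}

Let $L=B\Z^n$ with $B\in\mathrm{GL}_n(\Q)$. Fix an integer $b\geq n$ such that $B$ and $B^{-1}$ have operator norm at most $2^b$. We can take $b$ polynomial in the input length. All nonzero vectors of $L$ have length at least $2^{-b}$, and both $|d(L)|$ and $|\Phi(L)|$ are at most $nb$. For $0<\varepsilon\leq1/2$ we put
\[
s=2^{5b^2}\varepsilon^{-2},\qquad h=\log s+\tfrac12,\qquad K=nh-d(L)+\Phi(L).
\]
Note that $0\leq K\leq2nh$.

\begin{Theorem}\label{thm:entropy}
There is an absolute constant $C$ with the following property. Let $m\geq(b/\varepsilon)^C$, and let $q$ be a power of two with $|\log q-mh|\leq1$. Let $X_1,\dots,X_m\sim D_{L,s}$ and a uniform vector $a\in(\Z/q\Z)^m$ be independent, and put
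\[
Y=a_1X_1+\dots+a_mX_m\in L/qL .
\]
Then $|H(Y\mid a)-mK|\leq3\varepsilon m$.
\end{Theorem}

We need three lemmas. The first one bounds the Gaussian mass of all sublattices at once, including those which are too sparse to be smooth at width $s$.

\begin{Lemma}\label{lem:mass}
We have $\log\rho_{\sqrt2/s}(L^*)\leq\varepsilon^2/(2n)$. Every sublattice $M$ of rank $r$ satisfies
\[
\log\rho_s(M)\leq r\log s-\Phi(L)+\varepsilon .
\]
\end{Lemma}

\begin{proof}
Since $L^*=(B^t)^{-1}\Z^n$, we have $\rho_{\sqrt2/s}(L^*)\leq(1+2^{b+1}/s)^n$. This gives the first claim.

For the second, apply \eqref{eq:gs} to an LLL-reduced basis of $M$. Then $\beta_i\geq2^{-n-b}\geq4^{-b}$. Expanding the product, we find
\[
\rho_s(M)\leq s^r\prod_{i=1}^r\Big(\frac1{\beta_i}+\frac1s\Big)\leq s^r\Big(e^{-d(M)}+\frac{2^n4^{bn}}{s}\Big)\leq s^r\big(e^{-\Phi(L)}+\varepsilon\big).
\]
The claim follows because $\Phi(L)\leq0$.
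\end{proof}

\begin{Lemma}\label{lem:chernoff}
Let $M$ be a sublattice of rank $r$. With probability at least $1-e^{-m\varepsilon^2/(2n)}$ we have
\begin{equation}\label{eq:typical}
\frac{\pi}{s^2}\sum_{j=1}^m|P_M^\perp X_j|^2\geq m\Big(\frac{n-r}2-\varepsilon\Big).
\end{equation}
\end{Lemma}

\begin{proof}
Put $\lambda=2\varepsilon/n\leq1$. Applying \eqref{eq:poisson} to $L$ and to $(P_M+\sqrt{1+\lambda}\,P_M^\perp)L$, we get
\[
\E\exp\big(-\lambda\pi|P_M^\perp X_1|^2/s^2\big)\leq(1+\lambda)^{-(n-r)/2}\rho_{\sqrt2/s}(L^*).
\]
By Markov's inequality and Lemma~\ref{lem:mass}, the probability that \eqref{eq:typical} fails is at most $e^{mu}$, where
\[
u=\frac{n-r}2\big(\lambda-\log(1+\lambda)\big)-\lambda\varepsilon+\frac{\varepsilon^2}{2n}\leq\frac{n\lambda^2}4-\lambda\varepsilon+\frac{\varepsilon^2}{2n}=-\frac{\varepsilon^2}{2n}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:hash}
Let $D$ be an integral $n\times m$ matrix of rank $r$ whose columns have length at most $2R$, where $R\geq1$. Then $Da\equiv0\pmod q$ with probability at most $(2R)^nq^{-r}$.
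\end{Lemma}

\begin{proof}
Choose a nonsingular $r\times r$ submatrix $D_0$, and fix the entries of $a$ which do not belong to its columns. By the Smith normal form, the kernel of $D_0$ on $(\Z/q\Z)^r$ has at most $|\det D_0|$ elements. Hadamard's inequality gives $|\det D_0|\leq(2R)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
We begin with the upper bound. Let $M$ be a sublattice with $d(M)=\Phi(L)$, and let $r$ be its rank. The image of $Y$ in $(L/M)/q(L/M)$ is determined by $a$ and the vectors $P_M^\perp X_j$. Given this image, there are $q^r$ possibilities for $Y$. Hence
\[
H(Y\mid a)\leq mH(P_M^\perp X_1)+r\log q .
\]
We compare the law of $P_M^\perp X_1$ with $D_{L/M,s}$ by Gibbs' inequality. Together with \eqref{eq:poisson}, \eqref{eq:variance} and Lemma~\ref{lem:mass}, this gives
\[
H(P_M^\perp X_1)\leq\log\rho_s(L/M)+\frac{\pi}{s^2}\E|P_M^\perp X_1|^2\leq(n-r)h-d(L)+d(M)+\varepsilon .
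\]
Thus $H(Y\mid a)\leq m(K+\varepsilon)+n$, which suffices.

For the lower bound, put $R=2^bsnm$. Let $\cM$ be the set of sublattices whose span is generated by vectors $Bz$ with $z\in\Z^n$ and $|z|\leq2R$. Then $|\cM|\leq(5R)^{n^2}$, so that
\begin{equation}\label{eq:count}
Z:=\log|\cM|+n\log(2R)=O\big(n^2(h+\log m)\big).
\end{equation}
What matters is that $Z$ grows only logarithmically with $m$.

Let $\cT$ be the set of tuples $x\in L^m$ which satisfy $|B^{-1}x_j|\leq R$ for all $j$, and which satisfy \eqref{eq:typical} for all $M\in\cM$. Write $X=(X_1,\dots,X_m)$. By \eqref{eq:variance}, Markov's inequality and Lemma~\ref{lem:chernoff},
\[
\Pr(X\notin\cT)\leq\frac1m+|\cM|\,e^{-m\varepsilon^2/(2n)}\leq\frac2m
\]
if $C$ is large enough. For $x\in\cT$ and $M\in\cM$ of rank $r$, we combine \eqref{eq:poisson}, \eqref{eq:shift}, \eqref{eq:typical} and Lemma~\ref{lem:mass} to obtain
\begin{equation}\label{eq:coset}
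\Pr(X\in x+M^m)=\prod_{j=1}^m\frac{\rho_s(M+x_j)}{\rho_s(L)}\leq\exp\big(-m(K-rh-2\varepsilon)\big).
\end{equation}

Now let $X'$ and $X''$ be independent copies of $X$ conditioned on $\cT$. Form $Y'$ and $Y''$ from them with the same vector $a$. The differences $X_j'-X_j''$ span a member $M$ of $\cM$. Given $X'$ and $X''$, Lemma~\ref{lem:hash} shows that $Y'=Y''$ with probability at most $(2R)^nq^{-\rk M}$. We sum over $M\in\cM$, using \eqref{eq:coset} and $q^{-r}\leq e^{n-rmh}$. The dependence on the rank cancels, and we get
\[
\Pr(Y'=Y'')\leq2\exp\big(Z+n-m(K-2\varepsilon)\big).
\]
The factor $2$ accounts for the conditioning on $\cT$. By Jensen's inequality,
\[
H(Y'\mid a)\geq-\log\Pr(Y'=Y'').
\]
Since conditioning does not increase entropy, we conclude that
\[
H(Y\mid a)\geq\Big(1-\frac2m\Big)H(Y'\mid a)\geq m(K-2\varepsilon)-Z-n-1-2K .
\]
By \eqref{eq:count}, the right-hand side is at least $m(K-3\varepsilon)$ if $C$ is large enough.
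\end{proof}

\begin{Corollary}\label{cor:phi}
Given $L\subset\Q^n$ and $\varepsilon>0$, one can efficiently compute $\Phi(L)$ up to an additive error $\varepsilon$.
\end{Corollary}

\begin{proof}
The pair $(a,Y)$ has entropy $m\log q+H(Y\mid a)$ and takes values in a set of size $q^{m+n}$. In polynomial time we can build a circuit which samples it up to total variation distance $1/((m+n)\log q)$. Two distributions at distance $\delta$ on a set of size $N$ have entropies differing by at most $\delta\log N+\log2$. Hence the oracle determines $H(Y\mid a)$ up to $O(1)$, and Theorem~\ref{thm:entropy} determines $\Phi(L)$ up to $O(\varepsilon)$. It remains to divide $\varepsilon$ by a constant.
\end{proof}

\section{Sublattices of nearly minimal covolume}\label{sec:near}

A family of sublattices which is closed under $\wedge$ and $\vee$ is called \emph{distributive} if these operations satisfy the distributive laws on it. The family of all sublattices is not distributive for $n\geq2$. The aim of this section is the following result.

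\begin{Theorem}\label{thm:family}
There is an absolute constant $c$ with the following property. Given $L\subset\Q^n$, one can efficiently compute generators of a distributive family $\cD$ which contains every sublattice of excess at most $(2n)^{-c}$. The generators have excess at most $1/(100n(n+1)^2)$.
\end{Theorem}

\subsection{Distributivity}

For sublattices $M$ and $N$ we put
\[
\theta(M,N)=\langle P_M,P_N\rangle-\rk(M\wedge N).
\]
The next lemma is the submodularity inequality of Stuhler and Grayson, with the contribution of the angles retained.

\begin{Lemma}\label{lem:angles}
We have $\|P_{M\vee N}+P_{M\wedge N}-P_M-P_N\|^2=2\theta(M,N)$ and
\[
e(M\wedge N)+e(M\vee N)+\tfrac12\theta(M,N)\leq e(M)+e(N).
\]
In particular, $0\leq\theta(M,N)\leq2e(M)+2e(N)$.
\end{Lemma}

\begin{proof}
The inequality is equivalent to the same inequality for $d$. Passing to $L/(M\wedge N)$, we may therefore assume $M\wedge N=0$. The identity then follows by expanding the square.

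Let the columns of $U$ and $V$ be orthonormal bases of the spans of $M$ and $N$, and put $W=U^tV$. Then $\|W\|^2=\theta(M,N)$, and
\[
d(M\vee N)\leq d(M+N)=d(M)+d(N)+\tfrac12\log\det(1-W^tW)\leq d(M)+d(N)-\tfrac12\|W\|^2.\qedhere
\]
\end{proof}

Part (b) of the following lemma is Birkhoff's representation of a finite distributive lattice, in the explicit form that we need.

\begin{Lemma}\label{lem:distributive}
Let $\delta\leq1/(100n)$. Let $\cN$ be a nonempty finite set of sublattices of excess at most $\delta/(n+1)^2$, and let $\cD$ be the family which it generates under $\wedge$ and $\vee$.
\begin{enumerate}
\item[(a)] The family $\cD$ is distributive, and its members have excess at most $\delta$.
\item[(b)] Any chain in $\cD$ can be refined in polynomial time to a maximal chain $M_0\subsetneq\dots\subsetneq M_k$. Put
\[
S(M)=\{\,i:(M\wedge M_i)\vee M_{i-1}=M_i\,\},\qquad J_j=\bigwedge_{N\in\cN,\ j\in S(N)}N .
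\]
Call $S\subset\{1,\dots,k\}$ \emph{closed} if $S(J_j)\subset S$ for all $j\in S$. Then $M\mapsto S(M)$ is a bijection from $\cD$ onto the closed sets. It takes $\wedge,\vee$ to $\cap,\cup$, and its inverse is $S\mapsto M_0\vee\bigvee_{j\in S}J_j$.
\item[(c)] Put $Q_i=P_{M_i}-P_{M_{i-1}}$. Every $M\in\cD$ satisfies
\[
\Big\|P_M-P_{M_0}-\sum_{i\in S(M)}Q_i\Big\|^2\leq8n\delta .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $M,N,N'$ have excess at most $\delta$. By Lemma~\ref{lem:angles}, the numbers
\[
\langle P_M,P_{N\vee N'}\rangle\qquad\text{and}\qquad\langle P_M,P_N+P_{N'}-P_{N\wedge N'}\rangle
\]
differ by at most $\sqrt{8n\delta}$. Replace each of the four inner products by the rank of the corresponding intersection. The total error is at most $20\delta$, and the two numbers become the ranks of $M\wedge(N\vee N')$ and of $(M\wedge N)\vee(M\wedge N')$. Since $\sqrt{8n\delta}+20\delta<1$, these ranks agree. The first sublattice contains the second, so they are equal.

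Now consider all joins of meets of members of $\cN$. For reasons of rank, every meet and every join can be written with at most $n+1$ terms. By Lemma~\ref{lem:angles}, all these sublattices have excess at most $\delta$. The distributive law just proved shows that they form a family closed under $\wedge$. Hence this family is $\cD$.

(b) First adjoin the meet and the join of $\cN$ to the chain. Then insert sublattices of the form $(N\wedge M_i)\vee M_{i-1}$ with $N\in\cN$, as long as this lengthens the chain. All sublattices occurring here have $d\leq1$, so their Hermite normal forms have polynomial size.

By distributivity, the map $M\mapsto(M\wedge M_i)\vee M_{i-1}$ respects $\wedge$ and $\vee$. At the end of the process it sends $\cN$, and hence $\cD$, into $\{M_{i-1},M_i\}$. Thus the chain is maximal, and $S$ takes $\wedge,\vee$ to $\cap,\cup$. With $r_i=\rk M_i-\rk M_{i-1}$ we have
\begin{equation}\label{eq:ranks}
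\rk(M\wedge M_i)-\rk(M\wedge M_{i-1})=
\begin{cases}r_i,& i\in S(M),\\ 0,& i\notin S(M).\end{cases}
\end{equation}
So $S(M)$ determines $\rk M$. If $S(M)=S(N)$, then $M\wedge N$ and $M\vee N$ have the same rank, and $M=N$.

The sets $S(N)$ with $N\in\cN$ are closed by the definition of $J_j$, so all the sets $S(M)$ are closed. Conversely, $j\in S(J_j)$, so a closed set $S$ is the image of $M_0\vee\bigvee_{j\in S}J_j$.

(c) The two projections $P_M$ and $P_{M_0}+\sum_{i\in S(M)}Q_i$ have the same rank. Their squared distance is therefore $2\sum_{i\in S(M)}(r_i-\langle P_M,Q_i\rangle)$. By \eqref{eq:ranks} and Lemma~\ref{lem:angles}, each term of the sum is at most $4\delta$.
\end{proof}

\subsection{Finding one sublattice of small excess}

We first record how $d$ changes under a small deformation.

\begin{Lemma}\label{lem:firstorder}
If $\|A\|\leq1/4$, then $|d((1+A)M)-d(M)-\langle A,P_M\rangle|\leq4\|A\|^2$.
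\end{Lemma}

\begin{proof}
Let the columns of $U$ be an orthonormal basis of the span of $M$, and put $W=U^t(A+A^t+A^tA)U$. Then $d((1+A)M)-d(M)=\frac12\log\det(1+W)$ and $\|W\|\leq\frac94\|A\|\leq\frac9{16}$. Now apply $|\log(1+w)-w|\leq w^2$, valid for $|w|\leq\frac9{16}$, to the eigenvalues of $W$.
\end{proof}

Thus $P_M$ is the gradient of $d(M)$, and we can try to read it off from values of $\Phi$. Lee, Sidford and Vempala \cite{LSV18} obtain subgradients from approximate function values by a random perturbation. We use a deterministic local search instead.

\begin{Lemma}\label{lem:projection}
Given $L\subset\Q^n$ and $0<\delta\leq1$, one can efficiently compute a matrix $\Pi$ with entries in $\frac{\delta}{2n}\Z$ such that $\|\Pi-P_M\|\leq\delta$ for some sublattice $M$ with $e(M)\leq\delta$.
\end{Lemma}

\begin{proof}
Put $\eta=\delta/(2n)$ and $\tau=\eta^2/(400n)$. For an $n\times n$ matrix $X$, define
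\[
\psi(X)=\tfrac12\|X\|^2+\min_M\big(e(M)/\tau+\langle X,P_M\rangle\big).
\]
Suppose that $\|X\|\leq3\sqrt n$. By Lemma~\ref{lem:firstorder}, the minimum differs from $\big(\Phi((1+\tau X)L)-\Phi(L)\big)/\tau$ by at most $36n\tau$. So Corollary~\ref{cor:phi} lets us evaluate $\psi(X)$ up to an error $\eta^2/8$.

Start at $X=0$. As long as possible, change one entry of $X$ by $\pm\eta$ so that the computed value of $\psi$ drops by at least $\eta^2/2$. Each step lowers the true value by at least $\eta^2/4$. We have $\psi(0)=0$ and
\[
\psi(X)\geq\tfrac12\|X\|^2-\sqrt n\,\|X\|\geq-n/2 .
\]
Therefore $\|X\|\leq2\sqrt n$ throughout, and the search stops after at most $2n/\eta^2$ steps.

Let $X$ be the final matrix, and let $M$ attain the minimum in $\psi(X)$. For each matrix unit $E_{uv}$ and both signs,
\[
-\tfrac34\eta^2\leq\psi(X\pm\eta E_{uv})-\psi(X)\leq\pm\eta\,(X+P_M)_{uv}+\tfrac12\eta^2 .
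\]
So all entries of $X+P_M$ have absolute value at most $2\eta$, and $\Pi=-X$ satisfies $\|\Pi-P_M\|\leq\delta$. Finally, $\psi(X)\leq0$ implies $e(M)\leq\tau\sqrt n\,\|X\|\leq\delta$.
\end{proof}

To recover a sublattice exactly, we repeatedly stretch the directions orthogonal to it until the LLL algorithm detects it.

\begin{Lemma}\label{lem:find}
Given $L\subset\Q^n$ and $0<\varepsilon\leq1$, one can efficiently compute a sublattice of excess at most $\varepsilon$.
\end{Lemma}

\begin{proof}
With $b$ as in Section~\ref{sec:entropy}, put
\[
T=14b^2,\qquad T'=(n+1)(T+1),\qquad\delta=\frac{\varepsilon}{100nT'} .
\]
Let $L_0=L$. For $0\leq t<T'$, apply Lemma~\ref{lem:projection} to $L_t$ to obtain a matrix $\Pi_t$, and put $L_{t+1}=(2-\Pi_t)L_t$. The bases of these lattices have polynomial size, since the entries of all $\Pi_t$ are bounded and have the common denominator $2n/\delta$.

We identify all $L_t$ with $L$ as groups. The algorithm computes an LLL-reduced basis of each $L_t$. Among the sublattices spanned by initial segments of these bases, including $0$, it returns one whose covolume in $L$ is least.

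Write $d_t,e_t,\Phi_t$ for the invariants in $L_t$. Let $M_t$ be the sublattice belonging to $\Pi_t$ in Lemma~\ref{lem:projection}. It is not known to the algorithm. Taking projections in $L_t$, we have
\begin{equation}\label{eq:stretch}
2-\Pi_t=(1+A_t)(P_{M_t}+2P_{M_t}^\perp),\qquad\|A_t\|\leq\delta .
\end{equation}
The second factor fixes $M_t$. For any sublattice $N$, it increases $d_t(N)$ by at least $\frac12\log(1+3w)$, where $w=\langle P_N,P_{M_t}^\perp\rangle$. This follows from $\det(1+W)\geq1+\tr W$ for positive semidefinite $W$. By Lemma~\ref{lem:firstorder}, the first factor changes $d$ by at most $2n\delta$. Hence
\begin{equation}\label{eq:step}
d_{t+1}(N)\geq d_t(N)+\tfrac12\log(1+3w)-2n\delta,\qquad\Phi_{t+1}\leq d_{t+1}(M_t)\leq\Phi_t+3n\delta .
\end{equation}
Summing these inequalities, we find $e_0(M_t)\leq6n\delta(t+1)\leq\varepsilon$ for all $t<T'$. It therefore suffices to show that some $M_t$ is among the sublattices considered by the algorithm.

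Take $N=M_{t+1}$ in \eqref{eq:step}. Since $d_{t+1}(N)\leq\Phi_{t+1}+\delta$, we get
\[
e_t(N)+\tfrac12\log(1+3w)\leq6n\delta\leq0.06 .
\]
By Lemma~\ref{lem:angles},
\[
\rk N-\rk(N\wedge M_t)=w+\theta(N,M_t)<1 .
\]
Thus $M_{t+1}\subset M_t$. A decreasing sequence of sublattices takes at most $n+1$ values. So there is a $t_0$ with $M_{t_0}=\dots=M_{t_0+T}$. Call this sublattice $M$, let $r$ be its rank, and put $t_1=t_0+T$.

As $d_0(M)\leq1$, Minkowski's second theorem shows that $M$ contains $r$ independent vectors whose lengths in $L$ are at most $3\,n^{n/2}2^{bn}\leq2^{4b^2}$. Since $M\subset M_t$ for all $t\leq t_1$, formula \eqref{eq:stretch} shows that their lengths in $L_{t_1}$ are larger by a factor of at most $(1+\delta)^{t_1}\leq2$. So the first $r$ vectors of a reduced basis of $L_{t_1}$ have length at most $2^{6b^2}$.

On the other hand, let $v\in L\setminus M$. In $L_{t_0}$, its distance from the span of $M$ is at least $e^{-\delta}$, because $d_{t_0}(M+\Z v)\geq\Phi_{t_0}\geq d_{t_0}(M)-\delta$. By \eqref{eq:stretch}, each of the next $T$ steps multiplies this distance by at least $2(1-\delta)\geq3/2$. Hence the length of $v$ in $L_{t_1}$ is at least $\frac12(3/2)^T>2^{6b^2}$.

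Therefore the first $r$ vectors of the reduced basis lie in $M$. Being part of a basis of $L$, they generate $M$.
\end{proof}

\subsection{Finding all of them}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Let $c$ be a large even integer, and put $\kappa=(2n)^{-c/2}$. We write $\approx$ for equality of numbers or matrices up to an error of at most $(2n)^{c_0}\sqrt\kappa$, where $c_0$ is an absolute constant which does not depend on $c$. We choose $c$ so large that all such errors are smaller than $1/(100n)$.

For a rational matrix $X$ with $\|X\|\leq2$, apply Lemma~\ref{lem:find} to $(1+\kappa X)L$ with accuracy $\kappa^2$. Let $N_X$ be the corresponding sublattice of $L$. By Lemma~\ref{lem:firstorder}, every sublattice $M$ satisfies
\[
e(N_X)+\kappa\langle X,P_{N_X}\rangle\leq e(M)+\kappa\langle X,P_M\rangle+33\kappa^2 .
\]
It follows that $e(N_X)\leq5n\kappa$, and that
\begin{equation}\label{eq:linopt}
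\langle X,P_M\rangle\geq\langle X,P_{N_X}\rangle-34\kappa\qquad\text{whenever }e(M)\leq\kappa^2 .
\end{equation}
Lemma~\ref{lem:distributive} applies, with $\delta=5n(n+1)^2\kappa$, to every nonempty finite set of sublattices of the form $N_X$.

Start with $\cN=\{N_0\}$. In each round, refine the previous chain as in Lemma~\ref{lem:distributive}, put $r_i=\tr Q_i$, and compute $N_X$ for the following matrices:
\begin{enumerate}
\item[(i)] $X=\pm\big(E_{uv}-\sum_{i=1}^k\langle E_{uv},Q_i\rangle Q_i/r_i\big)$ for all $u,v$;
\item[(ii)] $X=Q_i/r_i-Q_j/r_j$ for all $j$ and all $i\in S(J_j)$.
\end{enumerate}
Membership in $\cD$ can be tested by Lemma~\ref{lem:distributive}(b). If some $N_X$ lies outside $\cD$, add it to $\cN$ and begin a new round. Otherwise stop.

When $\cD$ grows, either the chain becomes longer, or it stays the same and one of the sets $S(J_j)$ shrinks. So there are $O(n^3)$ rounds.

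Suppose that the algorithm has stopped, and let $e(M)\leq\kappa^2$. We show that $M\in\cD$. The matrices in (i) are, up to sign, the components of the matrix units orthogonal to $Q_1,\dots,Q_k$. For each of them, Lemma~\ref{lem:distributive}(c) gives $\langle X,P_{N_X}-P_{M_0}\rangle\approx0$. Applying \eqref{eq:linopt} to $X$ and $-X$, we get $\langle X,P_M-P_{M_0}\rangle\approx0$. Hence
\[
P_M\approx P_{M_0}+\sum_{i=1}^kx_iQ_i,\qquad x_i=\langle P_M,Q_i\rangle/r_i\in[0,1].
\]
Since $P_M^2=P_M$, each $x_i$ satisfies $x_i\approx0$ or $x_i\approx1$. Let $S$ be the set of indices with $x_i\approx1$.

For the matrices in (ii), we use \eqref{eq:linopt}, Lemma~\ref{lem:distributive}(c) and the fact that $S(N_X)$ is closed. This gives $x_i-x_j\geq-1/2$ whenever $i\in S(J_j)$. Thus $S$ is closed, and $S=S(M')$ for some $M'\in\cD$.

Now $P_{M'}\approx P_M$. So $M$ and $M'$ have the same rank $r$, and $\langle P_M,P_{M'}\rangle\approx r$. By Lemma~\ref{lem:angles} we have $\theta(M,M')\approx0$. Hence $\rk(M\wedge M')=r$, that is, $M=M'$.
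\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

After scaling, we may assume that the input is $\Z^n$ with an integral positive definite Gram matrix $G$. For a sublattice $M$, let $D(M)\in\Z_{>0}$ be its Gram determinant. Let $\mu$ be the slope of $(\Z^n,G)$, and put
\[
f(M)=\log\frac{D(M)^n}{D(\Z^n)^{\rk M}}=2n\big(d(M)-\mu\rk M\big).
\]
The lattice is semistable if and only if $\min f=0$.

\begin{Lemma}\label{lem:exact}
One can efficiently compute a sublattice minimizing $f$. If $\min f=0$, one can efficiently find a minimizer other than $0$ and $\Z^n$, or decide that there is none.
\end{Lemma}

\begin{proof}
Put $\varepsilon=(2n)^{-c-1}$. By an approximate Cholesky factorization, compute $B\in\mathrm{GL}_n(\Q)$ with
\[
(1-\varepsilon)e^{-2\mu}G\preceq B^tB\preceq(1+\varepsilon)e^{-2\mu}G .
\]
Then $|d(BM)-f(M)/(2n)|\leq n\varepsilon$ for all $M$. Hence every minimizer of $f$ has excess at most $(2n)^{-c}$ in $B\Z^n$, and so belongs to the family $\cD$ of Theorem~\ref{thm:family}. By Lemmas~\ref{lem:angles} and~\ref{lem:distributive}, we can regard $f$ as a submodular function on the closed subsets of $\{1,\dots,k\}$.

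The values of $f$ are irrational in general, so we have to round them. The members of $\cD$ have excess at most $1$ in $B\Z^n$. Thus $e^{f(S)}$ is a rational number of polynomial bit length, and we can compute a rational $\gamma>0$ of polynomial bit length such that distinct values of $f$ on $\cD$ differ by more than $(n^2+2)\gamma$. Fix a deterministic procedure which produces a rational number $\tilde f(S)$ with $|\tilde f(S)-f(S)|\leq\gamma$, and put
\[
g(S)=\tilde f(S)+2\gamma\,|S|\,(k-|S|).
\]
If neither of the closed sets $S,T$ contains the other, then
\[
g(S)+g(T)-g(S\cap T)-g(S\cup T)\geq-4\gamma+4\gamma\,|S\setminus T|\,|T\setminus S|\geq0 .
\]
So $g$ is submodular, and Theorem~\ref{thm:sfm} finds a minimizer of $g$. By the choice of $\gamma$, it also minimizes $f$.

For the second claim, do the same for every pair $i\neq j$ on the family of closed sets which contain $i$ but not $j$. This family is nonempty exactly when $j\notin S(J_i)$. Its smallest member is then $S(J_i)$, and its largest member is $\{l:j\notin S(J_l)\}$.
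\end{proof}

We now compute the canonical filtration. If $\min f=0$, the filtration is trivial. Otherwise a minimizer $M$ is different from $0$ and $\Z^n$. By minimality, all nonzero quotients of $M$ have slope at most $\mu$, and all nonzero sublattices of $\Z^n/M$ have slope at least $\mu$.

We apply the algorithm recursively to $M$ and to $\Z^n/M$. After at most $2n-1$ applications of Lemma~\ref{lem:exact}, we obtain a chain whose quotients are semistable with nondecreasing slopes. Merging neighbouring quotients of equal slope gives the canonical filtration.

Because the slopes are nondecreasing, every member $N$ of the chain satisfies $f(N)\leq0$, and so has a basis of polynomial size. Every lattice in the recursion is a quotient of two members of the chain. Its Gram matrix, computed directly from $G$, therefore has size polynomial in that of $G$. This proves the first assertion of Theorem~\ref{thm:main}.

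By Theorem~\ref{thm:szk}, semistability lies in $\cls{AM}$. It lies in $\cls{coNP}$ because a sublattice with $f(M)<0$ has a basis of polynomial size. Finally, suppose that testing semistability or computing the canonical filtration were $\cls{NP}$-hard under randomized Turing reductions. Then every language in $\cls{NP}$ could be decided in probabilistic polynomial time with an oracle for \textsc{Entropy Approximation}. By Theorem~\ref{thm:szk}, the polynomial hierarchy would collapse. \qed

\section{Orthogonal decompositions}\label{sec:decomposition}

By a theorem of Eichler and Kneser \cite{Kne54}, every lattice is an orthogonal sum of indecomposable sublattices in a unique way. Kneser's construction of the summands relies on the short vectors of the lattice. We now find them without computing short vectors.

\begin{Theorem}\label{thm:decomposition}
The decomposition of a lattice with rational Gram matrix into indecomposable orthogonal summands can be computed efficiently. In particular, decomposability lies in $\cls{NP}\cap\cls{coAM}$, and it is not $\cls{NP}$-hard unless the polynomial hierarchy collapses.
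\end{Theorem}

\begin{proof}
Call a sublattice $M$ of a semistable lattice of slope $\mu$ \emph{tight} if $d(M)=\mu\rk M$. If $M$ is tight, nonzero and proper, then $M$ and the quotient by $M$ are semistable of slope $\mu$.

Compute the canonical filtration $(F_j)$ of $L$. Using the second part of Lemma~\ref{lem:exact} recursively, refine it to a chain $0=M_0\subsetneq\dots\subsetneq M_k=L$ which induces a maximal chain of tight sublattices in each $F_j/F_{j-1}$. Put $Q_i=P_{M_i}-P_{M_{i-1}}$. In a basis of $L$, these projections are rational matrices which we can compute.

We claim that the projection $P$ onto any orthogonal summand of $L$ is a sum of some of the $Q_i$. The map $2P-1$ is an isometry of $L$, so it preserves the canonical filtration. Hence $P$ maps each lattice $F=F_j/F_{j-1}$ to itself, and $F$ is the orthogonal sum of $N=PF$ and $(1-P)F$. By semistability, both summands are tight.

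Rescale $F$ to slope $0$, so that its tight sublattices are exactly those of excess $0$. Let $M'\subset M''$ be two consecutive members of the chain in $F$, corresponding to $Q_i$. By Lemma~\ref{lem:angles}, the sublattice $(N\wedge M'')\vee M'$ is tight, so it equals $M'$ or $M''$. The same lemma gives $\theta(N,M')=\theta(N,M'')=0$. Thus
\[
\langle P,Q_i\rangle=\rk(N\wedge M'')-\rk(N\wedge M')\in\{0,\tr Q_i\},
\]
which means that $PQ_i=0$ or $PQ_i=Q_i$. This proves the claim.

So the orthogonal summands of $L$ correspond to the idempotents of the ring
\[
\mathcal O=\Big\{x\in\Z^k:\ \Big(\sum_{i=1}^kx_iQ_i\Big)L\subset L\Big\}.
\]
A basis of $\mathcal O$ can be computed in polynomial time. We find the idempotents by a graph construction, as in the work of Lenstra and Silverberg \cite{LS17}. Join $i$ and $j$ by an edge if the group $\{x_i-x_j:x\in\mathcal O\}$ is not all of $\Z$. Every idempotent of $\mathcal O$ is constant on the connected components of this graph.

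Conversely, let $I$ be a component. For $i\in I$ and $j\notin I$, there is an element $x^{(ij)}\in\mathcal O$ with $i$-th coordinate $1$ and $j$-th coordinate $0$, since $\mathcal O$ contains the constant vectors. Then
\[
1-\prod_{i\in I}\Big(1-\prod_{j\notin I}x^{(ij)}\Big)\in\mathcal O
\]
is the indicator vector of $I$. Hence the indecomposable summands are the lattices $\big(\sum_{i\in I}Q_i\big)L$, where $I$ runs through the components.

A nontrivial summand found in this way is a certificate of decomposability of polynomial size. The remaining assertions follow from Theorem~\ref{thm:szk}.
\end{proof}

\begin{thebibliography}{BLPRS13}

\bibitem[Ajt98]{Ajt98}
M.~Ajtai.
\newblock The shortest vector problem in $L_2$ is NP-hard for randomized reductions.
\newblock In {\em Proc. STOC}, 1998.

\bibitem[Ban93]{Ban93}
W.~Banaszczyk.
\newblock New bounds in some transference theorems in the geometry of numbers.
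\newblock {\em Math. Ann.}, 296:625--635, 1993.

\bibitem[BHZ87]{BHZ87}
R.~Boppana, J.~H{\aa}stad, and S.~Zachos.
\newblock Does co-NP have short interactive proofs?
\newblock {\em Inform. Process. Lett.}, 25:127--132, 1987.

\bibitem[BLPRS13]{BLPRS13}
Z.~Brakerski, A.~Langlois, C.~Peikert, O.~Regev, and D.~Stehl\'e.
\newblock Classical hardness of learning with errors.
\newblock In {\em Proc. STOC}, 2013.

\bibitem[CDLP13]{CDLP13}
K.-M. Chung, D.~Dadush, F.-H. Liu, and C.~Peikert.
\newblock On the lattice smoothing parameter problem.
\newblock In {\em Proc. CCC}, 2013.

\bibitem[Dad19]{Dad19}
D.~Dadush.
\newblock On approximating the covering radius and finding dense lattice subspaces.
\newblock In {\em Proc. STOC}, 2019.

\bibitem[DM13]{DM13}
D.~Dadush and D.~Micciancio.
\newblock Algorithms for the densest sub-lattice problem.
\newblock In {\em Proc. SODA}, 2013.

\bibitem[GG00]{GG00}
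O.~Goldreich and S.~Goldwasser.
\newblock On the limits of nonapproximability of lattice problems.
\newblock {\em J. Comput. System Sci.}, 60:540--563, 2000.

\bibitem[GLS81]{GLS81}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\newblock The ellipsoid method and its consequences in combinatorial optimization.
\newblock {\em Combinatorica}, 1:169--197, 1981.

\bibitem[GPV08]{GPV08}
C.~Gentry, C.~Peikert, and V.~Vaikuntanathan.
\newblock Trapdoors for hard lattices and new cryptographic constructions.
\newblock In {\em Proc. STOC}, 2008.

\bibitem[Gra84]{Gra84}
D.~Grayson.
\newblock Reduction theory using semistability.
\newblock {\em Comment. Math. Helv.}, 59:600--634, 1984.

\bibitem[GSV99]{GSV99}
O.~Goldreich, A.~Sahai, and S.~Vadhan.
\newblock Can statistical zero knowledge be made non-interactive? or On the relationship of SZK and NISZK.
\newblock In {\em Proc. CRYPTO}, 1999.

\bibitem[HR14]{HR14}
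I.~Haviv and O.~Regev.
\newblock On the lattice isomorphism problem.
\newblock In {\em Proc. SODA}, 2014.

\bibitem[ILL89]{ILL89}
R.~Impagliazzo, L.~Levin, and M.~Luby.
\newblock Pseudo-random generation from one-way functions.
\newblock In {\em Proc. STOC}, 1989.

\bibitem[IN96]{IN96}
R.~Impagliazzo and M.~Naor.
\newblock Efficient cryptographic schemes provably as secure as subset sum.
\newblock {\em J. Cryptology}, 9:199--216, 1996.

\bibitem[Kne54]{Kne54}
M.~Kneser.
\newblock Zur Theorie der Kristallgitter.
\newblock {\em Math. Ann.}, 127:105--106, 1954.

\bibitem[LFPNG18]{LFPNG18}
S.~H. Lim, C.~Feng, A.~Pastore, B.~Nazer, and M.~Gastpar.
\newblock A joint typicality approach to compute--forward.
\newblock {\em IEEE Trans. Inform. Theory}, 64, 2018.

\bibitem[LLL82]{LLL82}
A.~K. Lenstra, H.~W. Lenstra, Jr., and L.~Lov\'asz.
\newblock Factoring polynomials with rational coefficients.
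\newblock {\em Math. Ann.}, 261:515--534, 1982.

\bibitem[LS17]{LS17}
H.~W. Lenstra, Jr. and A.~Silverberg.
\newblock Roots of unity in orders.
\newblock {\em Found. Comput. Math.}, 17:851--877, 2017.

\bibitem[LSV18]{LSV18}
Y.~T. Lee, A.~Sidford, and S.~Vempala.
\newblock Efficient convex optimization with membership oracles.
\newblock In {\em Proc. COLT}, 2018.

\bibitem[MX10]{MX10}
M.~Mahmoody and D.~Xiao.
\newblock On the power of randomized reductions and the checkability of SAT.
\newblock In {\em Proc. CCC}, 2010.

\bibitem[Rog55]{Rog55}
C.~A. Rogers.
\newblock Mean values over the space of lattices.
\newblock {\em Acta Math.}, 94:249--287, 1955.

\bibitem[RR23]{RR23}
V.~Reis and T.~Rothvoss.
\newblock The subspace flatness conjecture and faster integer programming.
\newblock In {\em Proc. FOCS}, 2023.

\bibitem[RS24]{RS24}
O.~Regev and N.~Stephens-Davidowitz.
\newblock A reverse Minkowski theorem.
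\newblock {\em Ann. of Math.}, 199:1--49, 2024.

\bibitem[Sch00]{Sch00}
A.~Schrijver.
\newblock A combinatorial algorithm minimizing submodular functions in strongly polynomial time.
\newblock {\em J. Combin. Theory Ser. B}, 80:346--355, 2000.

\bibitem[Stu76]{Stu76}
U.~Stuhler.
\newblock Eine Bemerkung zur Reduktionstheorie quadratischer Formen.
\newblock {\em Arch. Math.}, 27:604--610, 1976.

\bibitem[Wan26]{Wan26}
D.~Wan.
\newblock NP-hardness of SVP in Euclidean space.
\newblock arXiv:2603.27398, 2026.

\end{thebibliography}

\end{document}
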